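\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lpol}{L^2_{\rm pol}}
\newcommand{\MH}{\nu_{\rm MH}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Positivity of the Born--Jordan distribution]{On the positivity of the Born--Jordan and related distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Hudson's theorem, the Wigner distribution of a finite energy signal is nonnegative exactly when the signal is a Gaussian. For the other quadratic representations with correct marginals one expects, after Janssen, that positivity hardly ever occurs, but this has been verified only in special cases. We settle the question for all averages of the $\tau$-Wigner distributions, $0\le\tau\le1$. This class contains the Born--Jordan and Margenau--Hill distributions. With the sole exception of the Wigner distribution, none of its members is nonnegative for any nonzero signal in $L^2(\rd)$, not even outside a compact set. No smoothness or decay is assumed. The main step is a local regularity theorem: for instance, if the Born--Jordan distribution of $f\in L^2(\R)$ is nonnegative over a time interval, then either $f$ vanishes there, or it is real-analytic and zero-free there, with $|f|^{1/2}$ concave. The proof combines a frequency-localized analysis of the interference terms, moment inequalities and entire functions of exponential type.
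\end{abstract}

\maketitle

\section{Introduction}
A time-frequency representation can be read as a true energy density only when it is nonnegative, and it is an old problem to decide for which signals this happens. The model case is the Wigner distribution, which corresponds to $\tau=1/2$ in the family
\[
W_\tau f(x,\omega)=\int_{\rd}f(x+\tau y)\overline{f(x-(1-\tau)y)}\,e^{-2\pi i y\omega}\,dy,\qquad 0\le\tau\le1,
\]
defined for $f\in\cS'(\rd)$. Many of its standard substitutes are averages
\begin{equation}\label{defQ}
Q_\nu f=\int_{[0,1]}W_\tau f\,d\nu(\tau)
\end{equation}
with respect to a probability measure $\nu$; see \cite{BCDO,BDO1}. They belong to Cohen's class \cite{Cohen1} and have the correct marginals $|f|^2$ and $|\widehat f|^2$. The Lebesgue measure gives the Born--Jordan distribution, and $\MH=\frac12(\delta_0+\delta_1)$ gives the Margenau--Hill distribution. Symmetric densities give the reduced interference distributions of Jeong and Williams \cite{JW} with nonnegative window.

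Throughout the paper $\nu$ is a Borel probability measure on $[0,1]$ which is {\it invariant under $\tau\mapsto1-\tau$}, so that $Q_\nu f$ is real. This is no restriction. Indeed $\overline{W_\tau f}=W_{1-\tau}f$, so for a general $\nu$ the real part of \eqref{defQ} is obtained by symmetrizing $\nu$, and only $\delta_{1/2}$ has $\delta_{1/2}$ as its symmetrization.

\subsection{Known results on positivity}
Hudson \cite{Hudson}, and Soto and Claverie \cite{SC} for $d>1$, proved that the nonzero $f\in L^2(\rd)$ with $W_{1/2}f\ge0$ are the generalized Gaussians. Janssen \cite{J1} extended the result to generalized functions. Theorems of Hudson type for a single $W_\tau$ are due to Boggiatto, De Donno and Oliaro \cite{BDO2}, and Spriet \cite{Spriet} treated the Kirkwood--Dirac distribution ($\tau=0$) on locally compact abelian groups. For $\tau\ne1/2$ the function $W_\tau f$ is complex-valued, so in those results positivity includes the vanishing of the imaginary part. For the real distributions \eqref{defQ} no such identity is available.

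The work closest to ours is \cite{J2}. There Janssen put forward the statement that bilinear distributions with correct marginals are everywhere nonnegative for hardly any state. In support of it he showed, for a family containing the Margenau--Hill distribution, that no {\it smooth} state has a nonnegative distribution, apart from the Gaussians in the Wigner case. This leaves the following question, which to our knowledge has been open even for the Born--Jordan distribution in dimension one.

\medskip\noindent{\it {\bf Problem.} For which $\nu$ is there a nonzero $f\in L^2(\rd)$ with $Q_\nu f\ge0$?}

\subsection{Description of the results}
The answer is that Hudson's examples are the only ones in the whole class.

\begin{theorem}\label{T1}
Let $\nu\ne\delta_{1/2}$ and $f\in L^2(\rd)$. If $Q_\nu f\ge0$ on $\R^{2d}$, then $f=0$.
\end{theorem}

For a smooth signal without zeros this follows quickly from the classical formula for the local variance of the frequency (cf.\ \cite{Cohen2}). The difficulty is that a signal in $L^2$ may be nowhere continuous and may vanish on an arbitrary set. We show that positivity itself excludes both, and that it does so locally in time. Let $\Lpol(\rd)$ be the space of functions $f$ such that $(1+|x|)^{-s}f\in L^2(\rd)$ for some $s$, and set
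\[
\sigma^2=\int(\tau-\tfrac12)^2\,d\nu(\tau),\qquad \gamma=\frac{8\sigma^2}{1+4\sigma^2}.
\]

\begin{theorem}\label{T2}
Let $\nu\ne\MH$ and $f\in\Lpol(\R)$. Let $J$ be an open interval on which $f$ does not vanish almost everywhere. If $Q_\nu f\ge0$ on $J\times\R$, then $f$ is real-analytic and zero-free on $J$, and $h=\log|f|$ satisfies
\[
h''+\gamma (h')^2\le0\quad\text{on }J.
\]
In particular $|f|^\gamma$ is concave on $J$.
\end{theorem}

For the Born--Jordan distribution $\gamma=1/2$. We have $\gamma=0$ only for the Wigner distribution, and this explains its special role: a log-concave function can decay at infinity, while a positive concave function cannot. Since a half-line suffices for this argument, we obtain a stronger form of Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $\nu\ne\delta_{1/2}$, $f\in L^2(\rd)$, and let $H\subset\rd$ be an open half-space. Then $Q_\nu f\ge0$ on $H\times\rd$ if and only if $f=0$ a.e.\ on $H$. Likewise, $Q_\nu f\ge0$ on $\rd\times H$ if and only if $\widehat f=0$ a.e.\ on $H$.
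\end{theorem}

\begin{corollary}\label{C1}
Let $\nu\ne\delta_{1/2}$ and $f\in L^2(\rd)$. If $Q_\nu f\ge0$ outside a compact subset of $\R^{2d}$, then $f=0$.
\end{corollary}

When infinite energy is allowed, only the pure tones appear.

\begin{theorem}\label{T4}
Let $\nu\notin\{\delta_{1/2},\MH\}$ and $f\in\Lpol(\rd)$. Then $Q_\nu f\ge0$ on $\R^{2d}$ if and only if $f(x)=ce^{2\pi i x\omega_0}$ for some $c\in\mathbb C$ and $\omega_0\in\rd$.
\end{theorem}

The mechanism behind Theorem \ref{T2} is the following. Averaging in $\tau$ does not remove the interference between two simultaneous components of a signal. This is well known; for the Born--Jordan distribution, the dependence of the smoothing on the direction was analyzed microlocally in \cite{CGN}. Near a Lebesgue point, $f$ is a constant plus a small remainder. Their interference oscillates and is {\it linear} in the remainder, whereas the energy available to compensate its negative part is {\it quadratic}. Positivity therefore forces the remainder to be much smaller than expected, and an iteration gives smoothness.

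The hypotheses that $\nu$ is positive and carried by $[0,1]$ are both used. We make no claim about the remaining members of Cohen's class, such as the Choi--Williams distribution.

Section 2 contains the preliminary material. In Section 3 we produce an interval on which the signal is smooth. In Section 4 we pass from smoothness to analyticity, propagate it, and prove Theorem \ref{T2}. The other results are deduced in Section 5, where we also comment on their sharpness.

\section{Preliminaries}
\subsection{Notation}
We put $\widehat f(\omega)=\int e^{-2\pi ix\omega}f(x)\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\,d/dx$. The pairing $\langle\cdot,\cdot\rangle$ of distributions and test functions is bilinear. Positivity is meant in the sense of distributions, and ``analytic'' means real-analytic. Functions which agree almost everywhere are identified. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. We fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

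\subsection{Covariance and local autocorrelation}
If $A$ is an invertible matrix and $F(x)=cf(x_0+Ax)$, then
\[
Q_\nu F(x,\omega)=|c|^2|\det A|^{-1}Q_\nu f(x_0+Ax,A^{-T}\omega).
\]
A modulation of $f$ translates $Q_\nu f$ in $\omega$. Moreover $W_\tau f(x,\omega)=W_{1-\tau}\widehat f(\omega,-x)$, so that
\begin{equation}\label{four}
Q_\nu f(x,\omega)=Q_\nu\widehat f(\omega,-x).
\end{equation}
For $F\in\cS'(\R)$ and $\alpha,b\in C_c^\infty(\R)$, Fourier inversion gives
\begin{equation}\label{freq}
\langle Q_\nu F,\widehat\alpha\otimes b\rangle=\big\langle\widehat F\otimes\overline{\widehat F},\,\alpha(\eta_1-\eta_2)\beta(\eta_1,\eta_2)\big\rangle,
\end{equation}
where
\[
\beta(\eta_1,\eta_2)=\int b(\tau\eta_1+(1-\tau)\eta_2)\,d\nu(\tau).
\]

For $f\in\Lpol(\rd)$ and a bounded measurable function $a$ with compact support, set
\[
R(x,y)=\int f(x+\tau y)\overline{f(x-(1-\tau)y)}\,d\nu(\tau),\qquad R_a(y)=\int a(x)R(x,y)\,dx.
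\]
The map $y\mapsto R(\cdot,y)$ is continuous with values in $L^1_{\rm loc}$. The function $R_a$ has polynomial growth, and $\langle Q_\nu f,a\otimes b\rangle=\int R_a\widehat b$ for test functions $a,b$.

By mollification, the positivity of a distribution can be tested on products $a\otimes b$ with $a,b\ge0$. Hence, by Bochner's theorem, for $\Omega\subset\rd$ open we have $Q_\nu f\ge0$ on $\Omega\times\rd$ if and only if $R_a$ is positive definite for all $0\le a\in C_c^\infty(\Omega)$. By dominated convergence this then holds for every bounded measurable $a\ge0$ with compact support in $\Omega$, and
\begin{equation}\label{boch}
R_a(y)=\int e^{iy\xi}\,d\mu_a(\xi)
\end{equation}
for a finite positive measure $\mu_a$, additive in $a$.

\begin{lemma}\label{slice}
Let $d>1$, $f\in\Lpol(\rd)$, and let $J$ be an open interval. If $Q_\nu f\ge0$ on $(J\times\R^{d-1})\times\rd$, then for a.e.\ $x'\in\R^{d-1}$ we have $f(\cdot,x')\in\Lpol(\R)$ and $Q_\nu[f(\cdot,x')]\ge0$ on $J\times\R$.
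\end{lemma}
\begin{proof}
The first assertion follows from Fubini's theorem. Let $R^{x'}$ be the function $R$ associated with $f(\cdot,x')$. Then
\[
R_{a\otimes a'}(t,0)=\int a'(x')R^{x'}_a(t)\,dx',\qquad t\in\R.
\]
Take for $a$ the indicator of a compact subinterval of $J$ with rational endpoints, and fix finitely many $t_j\in\mathbb Q$ and $c_j\in\mathbb Q+i\mathbb Q$. Since $a'\ge0$ is arbitrary, $\sum_{j,k} c_j\overline{c_k}R_a^{x'}(t_j-t_k)\ge0$ for a.e.\ $x'$. There are countably many such choices, so one null set serves for all of them. Outside it, continuity in $t$ and approximation by step functions show that $R_a^{x'}$ is positive definite for all $0\le a\in C_c^\infty(J)$.
\end{proof}

\subsection{Local moments \cite{Cohen2}}
Let $d=1$ and let $f$ be smooth on an open interval $I$. For $x\in I$ define
\begin{equation}\label{mom}
M_n(x)=D_y^nR(x,0)=\sum_{j=0}^n\binom nj m_{n,j}\,D^{n-j}f(x)\,\overline{D^jf(x)},
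\end{equation}
where $m_{n,j}=\int\tau^{n-j}(1-\tau)^j\,d\nu$. Write $m_n=m_{n,0}$. The symmetry of $\nu$, H\"older's inequality and the inequality $m_{n+1}\ge m_1m_n$ give
\begin{equation}\label{mn}
m_{n,j}=m_{n,n-j}\le m_n,\qquad \tfrac12m_n\le m_{n+1}\le m_n.
\end{equation}
In particular the terms $j$ and $n-j$ in \eqref{mom} are complex conjugates.

Suppose now that $Q_\nu f\ge0$ on $I\times\R$. The function $R_a$ in \eqref{boch} is smooth near $0$, so $\mu_a$ has moments of all orders, equal to $\int aM_n$. Applying the Cauchy--Schwarz inequality and letting $a$ tend to a Dirac mass, we get
\begin{equation}\label{CS}
M_{2j}\ge0,\qquad M_{j+k}^2\le M_{2j}M_{2k}\qquad\text{on }I,\quad j,k\ge0.
\end{equation}

\subsection{Entire functions of exponential type \cite{Boas}}
The Borel transform of an entire function $E(w)=\sum e_nw^n/n!$ of exponential type is $\sum e_nz^{-n-1}$, which is holomorphic for large $|z|$. For $E(w)=e^{tw}$ it equals $(z-t)^{-1}$. We need the following two classical results; see \cite[Sections 5.3 and 7.2]{Boas}.

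\begin{proposition}[P\'olya]\label{polya}
Let $E$ be entire of exponential type, $|\zeta|=1$ and $c\in\R$. Then $\limsup_{r\to+\infty}r^{-1}\log|E(r\zeta)|\le c$ if and only if the Borel transform of $E$ continues holomorphically to the half-plane $\re(z\zeta)>c$.
\end{proposition}

\begin{proposition}[Ahlfors--Heins]\label{AH}
Let $\Phi$ be entire and bounded for $\re w\le0$, and assume that $r^{-1}\log|\Phi(-r)|\to0$ as $r\to+\infty$. Then $r^{-1}\log|\Phi(r\zeta)|\to0$ for almost every $\zeta$ on the arc $|\zeta|=1$, $\re\zeta<0$.
\end{proposition}

\section{Smoothness of the signal}
In this section $d=1$ and $\nu\ne\MH$. By symmetry we can choose
\[
\tau_0\in\supp\nu\cap[\tfrac12,1).
\]
We fix an integer $n_0$ with $\tau_0^{-n_0}\ge15$.

We shall use the following consequence of the Banach--Steinhaus theorem. A bounded family in $\cD'(U)$, or in $\cS'$, is equicontinuous. Hence it is uniformly bounded on bounded sets of test functions, and the tensor product of two bounded families is bounded.

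\begin{lemma}\label{gain}
Let $N\ge2n_0+1$. Consider a family of triples $(\lambda,F,P)$, where $\lambda\ge1$, $F\in\cS'(\R)$ and
\[
P(y)=\sum_{n<N}c_n(y/\lambda)^n,\qquad|c_0|\ge\tfrac12,\quad|c_n|\le2.
\]
Assume that
\begin{itemize}
\item[a)] $Q_\nu F\ge0$ on $(-\lambda,\lambda)\times\R$;
\item[b)] $\lambda^{-1}F$ is bounded in $\cS'(\R)$;
\item[c)] $\lambda^N(\widehat F-\widehat P)$ is bounded in $\cD'(-1,1)$.
\end{itemize}
Then $\lambda^{N+1}\widehat F$ is bounded in $\cD'(\{0<|\eta|<5\})$.
\end{lemma}

\begin{proof}
Put $G=F-P$, so that $\widehat G=\widehat F$ away from $0$. We say that $\widehat G=O(\lambda^{-s})$ on $U$ if $\lambda^s\widehat G$ is bounded in $\cD'(U)$. This is a local property. All the estimates below are uniform over the family.

\medskip\noindent{\bf Claim.} {\it Let $\rho>0$ and let $s'\le s$ be integers, $s\ge1$. If $\widehat G=O(\lambda^{-s})$ for $|\eta|<\rho$ and $\widehat G=O(\lambda^{-s'})$ for $|\eta|<3\rho$, then $\widehat G=O(\lambda^{-s-s'})$ for $0<|\eta|<\rho/\tau_0$.}\medskip

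Assume the Claim for the moment. By b) we may always take $s'=-1$. Starting from c) and applying the Claim $n_0$ times, we obtain $\widehat G=O(\lambda^{-N+n_0})$ for $|\eta|<15$. A last application, with $\rho=5$ and $s=s'=N-n_0$, proves the lemma, because $2(N-n_0)\ge N+1$.

We prove the Claim near a point $k_0\in(0,\rho/\tau_0)$; negative points are handled by reflection. Choose $\delta>0$ with
\[
0<\tau_0k_0-2\delta,\qquad\tau_0k_0+2\delta<\rho.
\]
Let $0\le b\in C_c^\infty(\tau_0k_0-\delta,\tau_0k_0+\delta)$ with $b(\tau_0k_0)>0$, and let $\beta$ be as in \eqref{freq}. Since $\tau_0\in\supp\nu$, we have $\beta(\cdot,0)>0$ on an open neighborhood $V\subset(k_0-\delta,k_0+\delta)$ of $k_0$.

If $(\eta_1,\eta_2)\in\supp\beta$ and $k=\eta_1-\eta_2$, then
\[
\eta_1=\omega+(1-\tau)k,\qquad\eta_2=\omega-\tau k
\]
for some $\tau\in[0,1]$ and $\omega\in\supp b$. As $|\tau_0-\tau|\le\tau_0$ and $k_0<2\rho$, it follows that
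\begin{align}
|k|\le\delta&\ \Longrightarrow\ \eta_1,\eta_2\in(0,\rho),\label{s1}\\
|k-k_0|\le\delta&\ \Longrightarrow\ \eta_1\in(0,3\rho),\quad|\eta_2|<\rho.\label{s2}
\end{align}

Let $\alpha$ range over a bounded subset of $C_c^\infty(V)$. By \eqref{s2}, the polynomial $P$ does not contribute to the first factor in \eqref{freq}, and
\begin{equation}\label{lin}
\langle Q_\nu F,\widehat\alpha\otimes b\rangle=\langle\widehat G,L\alpha\rangle+O(\lambda^{-s-s'}),
\end{equation}
where
\[
L\alpha(\eta_1)=\big\langle\overline{\widehat P},\,\alpha(\eta_1-\cdot)\beta(\eta_1,\cdot)\big\rangle.
\]

We estimate the left-hand side of \eqref{lin} by positivity. Take $0\le\psi\in\cS(\R)$ with $\psi\ge1$ on $[0,1]$ and with spectrum in $[-\delta,\delta]$, and set
\[
a_0=\sum_{n\in\mathbb Z}\Big(\sup_\alpha\sup_{[n,n+1]}|\widehat\alpha|\Big)\psi(\cdot-n).
\]
The coefficients decay rapidly. Hence $a_0=\widehat{\alpha_0}$ for a smooth $\alpha_0$ supported in $[-\delta,\delta]$, and $|\widehat\alpha|\le a_0$ for all $\alpha$. By b), $\lambda^{-2}Q_\nu F$ is bounded in $\cS'(\R^2)$. Multiplying $\widehat\alpha$ or $a_0$ by $\chi(3\,\cdot/\lambda)$ therefore changes the corresponding pairing by $O(\lambda^{-M})$, for every $M$. After this cut-off we can use a), and we obtain
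\begin{equation}\label{quad}
|\langle Q_\nu F,\widehat\alpha\otimes b\rangle|\le\langle Q_\nu F,\widehat{\alpha_0}\otimes b\rangle+O(\lambda^{-2s})=O(\lambda^{-2s}),
\end{equation}
where the last step follows from \eqref{freq} and \eqref{s1}. By \eqref{lin} and \eqref{quad},
\begin{equation}\label{La}
\langle\widehat G,L\alpha\rangle=O(\lambda^{-s-s'}).
\end{equation}

It remains to invert $L$. The distribution $\widehat P-c_0\delta_0$ is a combination of derivatives of $\delta_0$ with coefficients $O(\lambda^{-1})$. Thus $L=e\,(1-\lambda^{-1}T)$, where $e=\overline{c_0}\beta(\cdot,0)$ and $T$ is a differential operator of order less than $N$ whose coefficients are bounded in $C^\infty(V)$. Given $\varphi\in C_c^\infty(V)$, the functions
\[
\alpha=\sum_{j=0}^{s-1}\lambda^{-j}T^j(\varphi/e)
\]
form a bounded subset of $C_c^\infty(V)$, and $L\alpha=\varphi-\lambda^{-s}e\,T^s(\varphi/e)$. Since $\widehat G=O(\lambda^{-s'})$ on $V$, \eqref{La} gives $\langle\widehat G,\varphi\rangle=O(\lambda^{-s-s'})$.
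\end{proof}

\begin{proposition}\label{epsreg}
For $N\ge2n_0+1$ and $q\ge2$ there exists $\varepsilon>0$ with the following property. If $Q_\nu f\ge0$ on $(-2,2)\times\R$ and
\[
\int|f(x)-1|\langle x\rangle^{-q}\,dx\le\varepsilon,
\]
then $f$ is of class $C^N$ on $[-\frac12,\frac12]$, and $|f|\ge\frac12$ there.
\end{proposition}

\begin{proof}
Let $S_\lambda$ be the Fourier multiplier with symbol $\chi(\cdot/\lambda)$. For $\lambda\ge16$ put $I_\lambda=\{|x|\le\frac12+\lambda^{-1/2}\}$ and consider the property
\begin{equation}\label{ind}
\max_{n\le N}\,\sup_{I_\lambda}|\partial^n(S_\lambda f-1)|\le\tfrac12-\lambda^{-1/2}.
\end{equation}
Consider all $(f,\lambda,x)$ such that $f$ satisfies the hypotheses with $\varepsilon=1$, \eqref{ind} holds, and $x\in I_{2\lambda}$. Set $F(y)=f(x+y/\lambda)$. Let $P$ be the Taylor polynomial of degree $N-1$ at $y=0$ of $S_1F(y)=S_\lambda f(x+y/\lambda)$.

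We check the assumptions of Lemma \ref{gain}. By \eqref{ind}, $P$ has the required form. Condition a) holds because $|x|\le1$, and b) holds because $\int|F(y)|\langle y\rangle^{-q}dy\lesssim\lambda$. If $|y|\le\lambda^{1/2}/4$, then $x+y/\lambda\in I_\lambda$, and Taylor's formula gives $|S_1F(y)-P(y)|\le\lambda^{-N}|y|^N$. For the remaining $y$ we have $\lambda\le16y^2$, so
\[
|S_1F(y)|+|P(y)|\lesssim\lambda\langle y\rangle^{q+N}\lesssim\lambda^{-N}\langle y\rangle^{q+3N+2}.
\]
Hence $\lambda^N(S_1F-P)$ is bounded in $\cS'$, which implies c).

The function $\chi(\eta/2)-\chi(\eta)$ is supported in $1\le|\eta|\le4$. For $n\le N$, Lemma \ref{gain} therefore yields
\begin{equation}\label{incr}
|\partial^n(S_{2\lambda}-S_\lambda)f(x)|=\lambda^n\big|\langle\widehat F,(2\pi\eta)^n(\chi(\eta/2)-\chi(\eta))\rangle\big|\le C_1\lambda^{-1},
\end{equation}
with $C_1$ depending only on $\nu,N,q$. Fix $\lambda_0\ge16$ such that $C_1\lambda_0^{-1}\le\lambda_0^{-1/2}/4$. For $\lambda\ge\lambda_0$, \eqref{incr} shows that \eqref{ind} passes from $\lambda$ to $2\lambda$. If $\varepsilon$ is small, \eqref{ind} holds for $\lambda=\lambda_0$, and thus for all $\lambda=2^j\lambda_0$. By \eqref{incr} the sequence $S_{2^j\lambda_0}f$ converges in $C^N[-\frac12,\frac12]$. Its limit is $f$, and $|f-1|\le\frac12$ there by \eqref{ind}.
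\end{proof}

\begin{corollary}\label{smooth}
Under the hypotheses of Theorem \ref{T2}, $f$ is smooth and zero-free on some open interval $I\subset J$.
\end{corollary}
\begin{proof}
Choose $q\ge2$ with $\langle x\rangle^{-q}f\in L^1$, and a Lebesgue point $x_0\in J$ with $f(x_0)\ne0$. The functions $f_\ell(t)=f(x_0+\ell t)/f(x_0)$ satisfy
\[
\int|f_\ell(t)-1|\langle t\rangle^{-q}\,dt\to0\quad\text{as }\ell\to0^+.
\]
Indeed, the region $|\ell t|\le1$ is handled by the Lebesgue point property, and the rest contributes $O(\ell^{q-1})$. By Proposition \ref{epsreg}, $f$ is continuous and zero-free on an open interval $I\subset J$ containing $x_0$. Every point of $I$ is now a Lebesgue point with nonzero value, so the argument can be repeated there with arbitrary $N$.
\end{proof}

\section{Analyticity of the signal}
We remain in dimension $d=1$. The first result deduces analyticity from the sign conditions \eqref{CS}. It is a nonlinear relative of Widder's theorem \cite{Widder} on functions whose even derivatives alternate in sign.

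\begin{proposition}\label{anal}
If $f\in\Lpol(\R)$ is smooth and zero-free on an open interval $I$, and $Q_\nu f\ge0$ on $I\times\R$, then $f$ is analytic on $I$.
\end{proposition}

\begin{proof}
Given $x_0\in I$, we replace $f$ by $f(x_0+\ell\,\cdot)/f(x_0)$, which tends to $1$ in $C^\infty[-1,1]$ as $\ell\to0$. In particular we may assume that $|f|\ge\frac12$ on $[-1,1]$ and $\|f\|_{C^3[-1,1]}\le2$. All implicit constants in this proof are absolute. With $w(x)=1-x^2$ and $n\ge1$, set
\[
\|g\|_n=\frac1{n!}\int_{-1}^1w^{n-1}|g|,\qquad u_n=\|f^{(n)}\|_n,\qquad v_n=\frac1{n!}\sup_{[-1,1]}w^n|f^{(n)}|.
\]
Integrating the derivative of $w^jf^{(j)}$ gives the first of the following bounds, and the second is immediate:
\begin{equation}\label{uv}
v_j\le2j(u_j+u_{j+1}),\qquad\binom pj\|f^{(j)}f^{(p-j)}\|_p\le v_ju_{p-j}\quad(1\le j<p).
\end{equation}
Fix $n\ge8$ and put
\[
\cE_n=\sum_{i=1}^4u_{n-i}+\sum_{p=n-1}^{n+2}\ \sum_{\substack{1\le j\le p/2\\ p-j<n}}v_ju_{p-j}.
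\]
By \eqref{uv}, $\cE_n$ is controlled by $u_1,\dots,u_{n-1}$. We show that
\begin{equation}\label{rec}
u_n\lesssim v_1u_n+\cE_n.
\end{equation}

{\it Step 1: the moments.} Let $p\in[n-1,n+2]$ be even. Since $M_p\ge0$, we have $\|M_p\|_p=\frac1{p!}\int w^{p-1}M_p$, without absolute values. We insert \eqref{mom} and use \eqref{mn}; it suffices to consider $j\le p/2$. A term with $j\ge3$ contributes at most $m_pv_ju_{p-j}$, and here $p-j<n$. In a term with $j\le2$ we integrate by parts $3-j$ times. Since
\[
\big|\partial^{3-j}\big(w^{p-1}\overline{f^{(j)}}\big)\big|\lesssim p^{3-j}w^{p-4},
\]
its contribution is $\lesssim m_pu_{p-3}$. Thus
\begin{equation}\label{Mp}
\|M_p\|_p\lesssim m_p\cE_n.
\end{equation}
If $p\in\{n,n+1\}$ is odd, then \eqref{CS} and the Cauchy--Schwarz inequality give $\|M_p\|_p^2\le2\|M_{p-1}\|_{p-1}\|M_{p+1}\|_{p+1}$. By \eqref{mn}, the bound \eqref{Mp} therefore holds for both $p=n$ and $p=n+1$.

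{\it Step 2: the real part.} Let $Z_p=\overline f\,D^pf$. The two extreme terms of $M_p$ add up to $2m_p\re Z_p$. Estimating the others by \eqref{uv}, we get
\begin{equation}\label{ReZ}
\|\re Z_n\|_n+\|\re Z_{n+1}\|_{n+1}\lesssim v_1u_n+\cE_n.
\end{equation}

{\it Step 3: the imaginary part.} The function $Y=\im Z_n$ satisfies $Y'=\re Z_{n+1}+\im(\overline{f'}D^nf)$, whence
\begin{equation}\label{Yp}
\|Y'\|_{n+1}\lesssim v_1u_n+\cE_n.
\end{equation}
Cut each of the intervals $\pm[1-2^{-i},1-2^{-i-1}]$, $i\ge0$, into $n$ equal parts. On each part $\Delta$ we have $|\Delta|\asymp w/n$, and $w^{n-1}$ is comparable to a constant. Let $\psi\ge0$ be smooth and supported in the interior of $\Delta$, with $\int\psi=1$, $\psi\lesssim|\Delta|^{-1}$ and $|\psi'|\lesssim|\Delta|^{-2}$. Comparing $Y$ with its $\psi$-average and integrating by parts once, we find
\[
\int_\Delta|Y|\le|\Delta|\int_\Delta|Y'|+|\Delta|\,\Big|\int\psi Z_n\Big|\lesssim|\Delta|\int_\Delta|Y'|+\frac1{|\Delta|}\int_\Delta|f^{(n-1)}|.
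\]
Inserting the weight $w^{n-1}/n!$ and summing over $\Delta$ gives $\|Y\|_n\lesssim\|Y'\|_{n+1}+u_{n-1}$. Since $u_n\le2\|Z_n\|_n$, this estimate together with \eqref{ReZ} and \eqref{Yp} proves \eqref{rec}.

{\it Step 4: induction.} For small $\ell$ the number $v_1$ is small, so \eqref{rec} becomes $u_n\lesssim\cE_n$ for all $n\ge8$. Suppose that $u_i\le\varepsilon A^ii^{-3}$ for $1\le i<n$, where $A\ge1$. Then $v_j\le4\varepsilon A^{j+1}j^{-2}$ for all the indices $j$ occurring in $\cE_n$. Consequently
\[
u_n\le C(A^{-1}+\varepsilon A^3)\,\varepsilon A^nn^{-3}
\]
with $C$ absolute. Choose $A$, and then $\varepsilon$, so that $C(A^{-1}+\varepsilon A^3)\le1$. Then take $\ell$ so small that the inductive bound holds for $i\le7$. It follows that $v_n\le4\varepsilon A^{n+1}$ for all $n$, so $f$ is analytic near $0$.
\end{proof}

Next we show that analyticity cannot stop inside $J$. The reason is that $R(x,y)$ is analytic in $x$ even when $y$ is so large that it involves values of $f$ outside $I$.

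\begin{lemma}\label{cross}
Let $f\in\Lpol(\R)$ be analytic on an open interval $I$, with $Q_\nu f\ge0$ on $I\times\R$. Then $R(\cdot,y)$ is analytic on $I$ for every $y\in\R$.
\end{lemma}
\begin{proof}
We follow the classical method of Bernstein for separately analytic functions. Let $K\subset I$ be a compact interval. For some $\rho>0$ and some complex neighborhood $U$ of $K$, the function $R$ has a bounded holomorphic extension to $U\times\{|y|<2\rho\}$. Expanding $\cosh(\rho\xi)$ in a power series, we deduce that $\int e^{\rho|\xi|}d\mu_{1_K}<\infty$. If $0\le a\le1_K$, then $\mu_a\le\mu_{1_K}$. By linearity, for every bounded $a$ supported in $K$ the function $R_a$ extends holomorphically to the strip $|\im y|<\rho$, where $|R_a|\le C\|a\|_\infty$.

Let $p_n$ be the $n$-th Legendre polynomial of $K$, with supremum norm $1$, extended by zero outside $K$. For $|y|<\rho$, the function $R(\cdot,y)$ can be approximated on $K$ within $C\kappa^n$ by polynomials of degree less than $n$, where $C$ and $\kappa<1$ do not depend on $y$. Thus $|R_{p_n}|\le C\kappa^n$ on this disc, while $|R_{p_n}|\le C$ on the strip. By the two-constants theorem, for each real $y$ there is $\vartheta>0$ such that $|R_{p_n}(y)|\le C\kappa^{\vartheta n}$ for all $n$. The Legendre series of $R(\cdot,y)\in L^1(K)$ therefore converges uniformly in a complex neighborhood of $K$. Its sum equals $R(\cdot,y)$ a.e.\ on $K$, since the two functions have the same moments.
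\end{proof}

To undo the average in $\tau$ we use a version of Titchmarsh's convolution theorem for analytic singularities. Statements of this kind are familiar in the theory of convolution equations; we include a proof of the form we need.

\begin{lemma}\label{deconv}
Let $0<L<L'$ and let $\mu$ be a finite positive measure on $[-L,0]$ with $0\in\supp\mu$. Let $k\in L^1_{\rm loc}(\R)$ be analytic on $(-L',0)$. If $g(x)=\int k(x+t)\,d\mu(t)$ is analytic near $0$, then so is $k$.
\end{lemma}
\begin{proof}
Fix $a\in(L,L')$ and $\varepsilon>0$ so small that $k$ extends holomorphically to the disc $|z+a|<2\varepsilon$. Let $\Gamma_\pm$ be the segment from $-a\mp i\varepsilon$ to $-a$, followed by $[-a,1]$. Define
\[
C_\pm(z)=\frac1{2\pi i}\int_{\Gamma_\pm}\frac{k(s)}{s-z}\,ds,\qquad G_\pm(z)=\int C_\pm(z+t)\,d\mu(t).
\]
These functions are holomorphic for $\pm\im z>0$, for $\re z<-a$, and for large $|z|$. By the Plemelj formula,
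\begin{equation}\label{plem}
k-\big(C_+(\cdot+i0)-C_-(\cdot-i0)\big)\ \text{ is analytic on }(-a,1),
\end{equation}
where the boundary values are taken in the sense of distributions. Hence $G_+(\cdot+i0)-G_-(\cdot-i0)$ is analytic near $0$. By the edge-of-the-wedge theorem, $G_+$ continues from the upper half-plane across a neighborhood of $0$.

Deforming $\Gamma_+$ into the lower half-plane, we see that $C_+$ continues from above across every point of $(-\infty,0)$. So $G_+$ continues across $(-\infty,\delta]$ for some $\delta>0$. Since it is also holomorphic for $\re z<-a$, for all small $\phi>0$ it continues to the half-plane $\Pi$ lying above the line through $\delta$ with slope $\tan\phi$. Explicitly,
\[
\Pi=\{z:\re(z\zeta)>-\delta\sin\phi\},\qquad\zeta=-\sin\phi-i\cos\phi.
\]

Now $C_+$ and $G_+$ are the Borel transforms of $E$ and $E\Phi$ respectively, where
\[
E(w)=-\frac1{2\pi i}\int_{\Gamma_+}k(s)e^{sw}\,ds,\qquad\Phi(w)=\int e^{-tw}\,d\mu(t).
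\]
The function $\Phi$ is bounded for $\re w\le0$, and $r^{-1}\log\Phi(-r)\to0$ because $0\in\supp\mu$. By Proposition \ref{AH} we can choose the small angle $\phi$ so that $r^{-1}\log|\Phi(r\zeta)|\to0$. Proposition \ref{polya}, applied to $E\Phi$, then gives
\[
\limsup_{r\to+\infty}r^{-1}\log|E(r\zeta)|\le-\delta\sin\phi.
\]
By the same proposition, $C_+$ continues to $\Pi$, which contains $0$. The same argument applied to $\overline k$ shows that $C_-$ continues across $0$ from below. The conclusion follows from \eqref{plem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Corollary \ref{smooth} and Proposition \ref{anal}, $f$ is analytic and not identically zero on some open subinterval of $J$. Let $I=(x_1,x_2)\subset J$ be the largest interval of analyticity containing it, and suppose that $x_2\in J$.

Put $\theta=\max\supp\nu\in[\frac12,1]$. Choose $0<y<(x_2-x_1)/2$ with $f(x_2-y)\ne0$. The locally integrable function
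\[
k(t)=f(x_2+t)\overline{f(x_2+t-y)}
\]
is analytic on $(-L',0)$ for some $L'>y$, and
\[
\int k(x+(\tau-\theta)y)\,d\nu(\tau)=R(x_2-\theta y+x,y).
\]
Since $x_2-\theta y\in I$, the right-hand side is analytic near $x=0$ by Lemma \ref{cross}. Lemma \ref{deconv}, with $L=y$, shows that $k$ is analytic near $0$. Dividing by $\overline{f(x_2+t-y)}$, we find that $f$ is analytic near $x_2$, a contradiction. The left endpoint is treated by reflection. Hence $I=J$.

Suppose that $f$ has a zero $x_0\in J$, necessarily of finite order $n\ge1$. Then $M_0(x_0)=0$, whereas by \eqref{mom}
\[
M_{2n}(x_0)=\binom{2n}n|f^{(n)}(x_0)|^2\int\tau^n(1-\tau)^n\,d\nu>0,
\]
because $\nu\ne\MH$. This contradicts $M_{2n}^2\le M_0M_{4n}$.

We can thus write $f=e^{h+i\varphi}$ on $J$, with $h$ and $\varphi$ real. Since $m_1=\frac12$, $m_2=\frac14+\sigma^2$ and $m_{2,1}=\frac14-\sigma^2$, formula \eqref{mom} gives $M_0=|f|^2$, $M_1=|f|^2\varphi'$ and
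\[
M_2=|f|^2\Big((\varphi')^2-\big(\tfrac12+2\sigma^2\big)h''-4\sigma^2(h')^2\Big).
\]
The inequality $M_1^2\le M_0M_2$ now reads $h''+\gamma(h')^2\le0$. Finally, $(e^{\gamma h})''=\gamma e^{\gamma h}(h''+\gamma(h')^2)\le0$.
\end{proof}

\section{Global results (proof of Theorems \ref{T1}, \ref{T3} and \ref{T4})}
Theorem \ref{T2} does not cover the Margenau--Hill distribution, for which there is a direct argument.

\begin{lemma}\label{mh}
Let $f\in L^2(\R)$ and let $H$ be an open half-line. If $Q_{\MH}f\ge0$ on $H\times\R$, then $f=0$ a.e.\ on $H$.
\end{lemma}
\begin{proof}
We have $Q_{\MH}f(x,\omega)=\re\big(f(x)\overline{\widehat f(\omega)}e^{-2\pi ix\omega}\big)$. Suppose that $A=\{x\in H:f(x)\ne0\}$ has positive measure. Then so does $B=\{\widehat f\ne0\}$. The phase
\[
\Psi(x,\omega)=\arg f(x)-\arg\widehat f(\omega)-2\pi x\omega
\]
satisfies $\cos\Psi\ge0$, and hence $2\cos\Psi-\cos2\Psi\ge1$, a.e.\ on $A\times B$. If $A'\subset A$ and $B'\subset B$ have finite measure, Plancherel's theorem bounds the integrals of $e^{i\Psi}$ and $e^{2i\Psi}$ over $A'\times B'$ in modulus by $(|A'||B'|)^{1/2}$. Therefore $|A'||B'|\le9$, and both $A$ and $B$ have finite measure.

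It follows that $\widehat f\in L^1$, so $f$ is continuous. Take an interval $[x_1,x_2]\subset H$, $x_1<x_2$, on which $f\ne0$, and choose $\arg f$ continuous there. For a.e.\ $\omega\in B$ we have $\cos\Psi(\cdot,\omega)\ge0$ on the whole interval, so that $|\Psi(x_2,\omega)-\Psi(x_1,\omega)|\le\pi$. Hence $B$ is bounded up to a null set, and $f$ is entire. This contradicts $0<|A|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{four} it is enough to prove the first equivalence.

Assume $f=0$ a.e.\ on $H$. A point $x\in H$ lies on the segment joining $x+\tau y$ and $x-(1-\tau)y$, so one of these two points belongs to $H$. Hence $R$, and therefore $Q_\nu f$, vanishes on $H\times\rd$.

For the converse, a rigid motion and Lemma \ref{slice} reduce the problem to $d=1$ and $H=(0,+\infty)$. If $\nu=\MH$, we apply Lemma \ref{mh}. Otherwise, suppose that $f$ does not vanish a.e.\ on $H$. We have $\gamma>0$, and by Theorem \ref{T2} the function $|f|^\gamma$ is positive and concave on $(0,+\infty)$. It is then nondecreasing, which is impossible for $f\in L^2$.
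\end{proof}

\begin{proof}[Proof of Corollary \ref{C1} and Theorem \ref{T1}]
Apply Theorem \ref{T3} to the half-spaces $\{\pm x_j>r\}$, with $r$ large. It shows that both $f$ and $\widehat f$ have compact support, so $f=0$. Theorem \ref{T1} is a special case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $f=ce^{2\pi ix\omega_0}$, then $Q_\nu f=|c|^2\,1\otimes\delta_{\omega_0}\ge0$.

Conversely, let $f\ne0$ and $Q_\nu f\ge0$, and assume first that $d=1$. By Theorem \ref{T2}, $|f|^\gamma$ is positive and concave on $\R$, hence constant. We may thus suppose $f=e^{i\varphi}$, with $\varphi$ real and analytic. Fix $x_0\in\R$. After a modulation we have $\varphi'(x_0)=0$, and then
\[
\varphi(x_0+\tau y)-\varphi(x_0-(1-\tau)y)=(\tau-\tfrac12)\varphi''(x_0)y^2+O(y^3).
\]
It follows that
\[
\re R(x_0,y)=1-\tfrac12\sigma^2\varphi''(x_0)^2y^4+O(y^5),
\]
that is, $M_4(x_0)=-12\sigma^2\varphi''(x_0)^2$. Since $M_4\ge0$ and $\sigma^2>0$, we get $\varphi''(x_0)=0$. So $\varphi$ is affine.

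Let now $d>1$. By rotation and Lemma \ref{slice}, in any given direction $f$ is a multiple of a pure tone on almost every line. Hence for every $y$ we have $f(x+y)f(x-y)=f(x)^2$ for a.e.\ $x$. Thus $f\otimes f$ depends only on the sum of its two variables, and $\partial_jf\otimes f=f\otimes\partial_jf$ in the sense of distributions. Testing the second variable against a function not annihilated by $f$, we obtain $\partial_jf=c_jf$ with constants $c_j$. Therefore $f$ is an exponential, and the $c_j$ are purely imaginary because $f\in\Lpol(\rd)$.
\end{proof}

\begin{remark}\rm
The half-line in Theorem \ref{T3} (for $d=1$) cannot be replaced by a bounded interval. Let $0\le\widehat f\in C_c^\infty(0,1)$. By the symmetry of $\nu$,
\[
R(x,y)=\iiint\widehat f(\eta_1)\widehat f(\eta_2)\cos\big(2\pi x(\eta_1-\eta_2)\big)e^{2\pi iy(\tau\eta_1+(1-\tau)\eta_2)}\,d\eta_1\,d\eta_2\,d\nu(\tau),
\]
which is positive definite in $y$ for $|x|<1/4$. So the situation of Theorem \ref{T2} does occur for finite energy signals.

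The measure $\MH$ must be excluded from Theorems \ref{T2} and \ref{T4}, since for $f(x)=\sin x$ it gives $R(x,y)=\sin^2x\,\cos y$. The measure $\delta_{1/2}$ must be excluded from the global results because of the Gaussians.
\end{remark}

\end{document}
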